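\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{conj}{Conjecture}[section]
\newtheorem{theo}[conj]{Theorem}
\newtheorem{prop}[conj]{Proposition}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\interior}{\mathrm{int}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the eventual concavity of the parallel volume in the Brunn-Minkowski theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
After disproving the Costa-Cover conjecture, Fradelizi and Marsiglietti conjectured that $t\mapsto|A+tB|^{1/n}$ is concave for large $t$, for every compact set $A$ and every convex body $B$ in $\R^n$. We prove their conjecture in full. When $B$ is the Euclidean unit ball, we show that concavity holds for $t\ge 3n\,\diam(A)$, and that this threshold has the optimal order in $n$.
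\end{abstract}

\section{Introduction}

The problem studied here comes from Information theory. Costa \cite{C} proved that the entropy power of $X+\sqrt t\,G$ is a concave function of $t$, when $G$ is a standard Gaussian vector independent of the random vector $X$. In the dictionary which relates the entropy power inequality to the Brunn-Minkowski inequality, random vectors become sets, Gaussian vectors become balls and the entropy power becomes the $n$-th root of the volume. This led Costa and Cover \cite{CC} to conjecture that the parallel volume
$$V_A(t)=|A+tB_2^n|$$
of any bounded measurable set $A\subset\R^n$ is $\frac1n$-concave on $\R_+$, meaning that $V_A^{1/n}$ is concave. For convex $A$ this follows from the Brunn-Minkowski inequality.

Fradelizi and Marsiglietti \cite{FM} proved this statement on the line and for connected sets in the plane. They also found counterexamples in every dimension $n\ge2$, and star-shaped ones for $n\ge3$. In these examples the failure occurs near $t=0$, and they proposed the following substitute, in which the ball is replaced by an arbitrary convex body.

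\begin{conj}[Fradelizi-Marsiglietti \cite{FM}]\label{conj}
For every compact set $A\subset\R^n$ and every convex body $B\subset\R^n$, the function $V_{A,B}(t)=|A+tB|$ is $\frac1n$-concave on some half-line $[t_0,+\infty)$.
\end{conj}

They verified it for $n=1$, for $n=2$ when $B$ is an ellipse, and for $B=\conv(A)$. In dimension $n\ge3$, their main theorem gives it for $B=B_2^n$ provided that $\eps\mapsto|\eps A+B_2^n|$ is of class $C^2$ near $0$, and they remark that the argument extends to a class of smooth bodies $B$. This hypothesis holds for finite sets, but they observe that it can fail for compact sets. For $n\ge 3$ and $B=B_2^n$, they obtain an explicit $t_0$ for a special class of finite subsets of $\R^3$.

In related work, Marsiglietti \cite{M} studied versions of the Costa-Cover conjecture for other measures and for functions. Kampf \cite{K} proved that $V_{\conv(A),B}(t)-V_{A,B}(t)$ is $O(t^{n-2})$ in general and $O(t^{n-3})$ for the ball, Kampf and Kiderlen \cite{KK} obtained finer Euclidean expansions, and Rataj and Winter \cite{RW} studied the points where $V_A$ is not differentiable. To our knowledge, Conjecture~\ref{conj} has remained open even for $B=B_2^3$.

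We prove Conjecture~\ref{conj} with no assumption on $A$ or $B$. For the ball, we also determine the smallest threshold valid for all sets of a given diameter, up to an absolute factor. The following theorem collects these results.

\begin{theo}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item For every non-empty compact set $A\subset\R^n$ and every convex body $B\subset\R^n$, there exists $t_0$ such that $V_{A,B}^{1/n}$ is concave on $[t_0,+\infty)$.
\item For every non-empty compact set $A\subset\R^n$, the function $V_A^{1/n}$ is concave on $[3n\,\diam(A),+\infty)$.
\item If $n\ge4$ and $0<\tau<\frac{n-3}{8}$, there is a star-shaped compact set $A\subset\R^n$ for which $V_A^{1/n}$ is not concave on $[\tau\,\diam(A),+\infty)$.
\end{enumerate}
\end{theo}

From \cite{FM} we take the idea of studying $|\eps A+B|$ near $\eps=0$ and comparing it with $|\eps\,\conv(A)+B|$ through Minkowski's quadratic inequality. Two difficulties then appear. A bound on volumes has to be turned into an almost everywhere bound on a second derivative. Moreover, when $B$ is not smooth, Minkowski's inequality has non-trivial equality cases, and for these a second order comparison gives no conclusion.

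In Section 2, we represent the first two derivatives of $|\eps A+B|$ by positive measures and we estimate these measures locally. Section 3 deals with the two difficulties in turn, and then with the Euclidean ball. Section 4 returns to the analogy with Information theory.

\section{Second order regularity of the parallel volume and local estimates}

Throughout, $n\ge2$. We write $\ps\cdot\cdot$ for the scalar product, $|\cdot|$ for both the Euclidean norm and the volume, $\Hd^k$ for the Hausdorff measures, and $U(p,r)=p+rB_2^n$. A \textit{convex body} is a compact convex set with interior points. We denote by $h_B$ the support function of $B$, by $\|\cdot\|_B$ its gauge, and by $V(\cdot,\dots,\cdot)$ the mixed volume; see \cite{S}. A \textit{normal} is always an outer unit normal, and a boundary point is \textit{regular} if it has only one normal. We use freely that $V_{A,B}$ is continuous \cite[Section 2]{FM}.

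After translating $A$ and $B$ and dilating both by the same factor, we may assume that
\begin{equation}\label{norm}
A\subset B_2^n,\qquad c_0B_2^n\subset B\subset B_2^n
\end{equation}
for some $c_0\in(0,1]$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $n$, $B$ and $c_0$. We set
$$K=\conv(A),\qquad \Omega_\eps=\eps A+B,\qquad g(\eps)=|\Omega_\eps|,\qquad \eps_0=c_0/2.$$
Since $V_{A,B}(t)^{1/n}=t\,g(1/t)^{1/n}$, the function $V_{A,B}$ is $\frac1n$-concave on $[t_0,+\infty)$ if and only if $g$ is $\frac1n$-concave on $[0,1/t_0]$.

Our measures are carried by the compact set
$$Z=\{(a,b,\nu)\,;\ a\in A,\ b\in\partial B,\ \nu\text{ is a normal of $B$ at $b$}\}.$$
The letter $x$ always stands for the point $x=b+\eps a$. For $0\le\eps\le\eps_0$ we have, on $Z$,
\begin{equation}\label{trans}
c_0/2\le\ps x\nu\le|x|\le2 .
\end{equation}

\subsection{Representation of the first two derivatives}

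We parametrize the surface measure of $\Omega_\eps$ by $Z$. The resulting measures are close in spirit to the support measures of Hug, Last and Weil \cite{HLW}. Their monotonicity is a local form of the inequality of Kneser \cite{Kn} and Stach\'o \cite{St}.

\begin{prop}\label{sigma}
There are positive measures $\sigma_\eps$ on $Z$, $0\le\eps\le\eps_0$, with the following properties.\\
(i) For $s\le\eps$, one has $\sigma_s\le\sigma_\eps$, $\sigma_\eps(Z)\le C$ and $(\sigma_\eps-\sigma_s)(Z)\le C(\eps-s)$.\\
(ii) If $(a,b,\nu)\in\supp\sigma_\eps$, then $b+\eps(a-a')\notin\interior(B)$ for all $a'\in A$.\\
(iii) For every smooth vector field $X$ and every smooth function $f$ on $\R^n$,
\begin{align}
\int\ps{X(x)}\nu\de\sigma_\eps&=\int_{\Omega_\eps}\dv X,\label{div}\\
\int_{\Omega_\eps}f&=\int_Bf+\int_0^\eps\!\!\int f(b+sa)\ps a\nu\de\sigma_s\de s.\label{transport}
\end{align}
\end{prop}

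\begin{proof}
Assume first that $A$ is finite and that $B$ is smooth and strictly convex. For $\eps>0$ and $a\in A$, let
$$\Gamma_a(\eps)=\{b\in\partial B\,;\ b+\eps(a-a')\notin\interior(B)\text{ for all }a'\in A\}.$$
Writing $\nu_B$ for the normal of $B$, define
\begin{equation}\label{explicit}
\int F\de\sigma_\eps=\sum_{a\in A}\int_{\Gamma_a(\eps)}F(a,b,\nu_B(b))\de\Hd^{n-1}(b).
\end{equation}
Then (ii) holds. Two distinct translates of $\partial B$ meet transversally or in at most one point. Hence the sets $\eps a+\Gamma_a(\eps)$ form a partition of $\partial\Omega_\eps$ up to $\Hd^{n-1}$-null sets, and (\ref{div}) is the divergence theorem. The piece indexed by $a$ lies on a hypersurface moving with velocity $a$, so (\ref{transport}) is the divergence theorem in $\R^{n+1}$ for the finite union of cylinders $\{(y,s);\ 0\le s\le\eps,\ y\in\Omega_s\}$.

If $b\in B$ and $b+\eps v\in\interior(B)$, then $b+sv\in\interior(B)$ for $0<s\le\eps$. Thus $\Gamma_a(s)\subset\Gamma_a(\eps)$ and $\sigma_s\le\sigma_\eps$. Taking $X(y)=y$ in (\ref{div}) gives
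\begin{equation}\label{vol}
\int\ps x\nu\de\sigma_\eps=ng(\eps).
\end{equation}
So $\sigma_\eps(Z)\le C$ by (\ref{trans}), and $g$ is $C$-Lipschitz by (\ref{transport}). Using (\ref{trans}) and (\ref{vol}) again,
\begin{align*}
\frac{c_0}2(\sigma_\eps-\sigma_s)(Z)&\le\int\ps{b+\eps a}\nu\de(\sigma_\eps-\sigma_s)\\
&=ng(\eps)-ng(s)-(\eps-s)\int\ps a\nu\de\sigma_s\le C(\eps-s).
\end{align*}
We define $\sigma_0$ as the limit of $\sigma_\eps$ when $\eps\to0$. The constants obtained so far depend only on $n$ and $c_0$.

In general, approximate $A$ by finite subsets $A_j$, and $B$ by smooth strictly convex bodies $B_j$ satisfying (\ref{norm}). By (i) and a diagonal argument, along a subsequence the corresponding measures converge weakly for all $\eps\in[0,\eps_0]$. The limits are carried by $Z$ and satisfy (i). They satisfy (ii) because any interior point of $B$ has a neighbourhood contained in $B_j$ for large $j$. Finally, for any $\delta\in(0,1)$ and large $j$,
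$$\eps A+(1-\delta)B\subset\eps A_j+B_j\subset\eps A+(1+\delta)B.$$
Therefore the indicator functions of $\eps A_j+B_j$ converge in $L^1$ to that of $\Omega_\eps$, and (iii) passes to the limit.
\end{proof}

Let $T$ be the set of $\eps\in(0,\eps_0)$ at which $\eps\mapsto\int F\de\sigma_\eps$ is differentiable for every continuous $F$ on $Z$. By (i), it suffices to check this for a countable dense family of functions $F$, so $T$ has full measure. For $\eps\in T$, the derivative is $\int F\de m_\eps$, where $m_\eps$ is a positive measure with
$$m_\eps(Z)\le C,\qquad \supp m_\eps\subset\supp\sigma_\eps.$$
The inclusion is seen on the left difference quotients. If $F$ also depends smoothly on $\eps$, then $\int F\de\sigma_\eps$ is Lipschitz in $\eps$, and its derivative on $T$ is $\int F\de m_\eps+\int\partial_\eps F\de\sigma_\eps$.

\begin{prop}\label{deriv}
The function $g$ has a Lipschitz derivative on $[0,\eps_0]$, and
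$$g'(\eps)=\int\ps a\nu\de\sigma_\eps,\qquad g'(0)=nV(K,B[n-1]).$$
For $\eps\in T$ one has $g''(\eps)=\int\ps a\nu\de m_\eps$ and, for every smooth vector field $X$ and every $z\in\R^n$,
\begin{equation}\label{key}
\int\ps{X(x)}\nu\de m_\eps=\int\ps{\dv X(x)\,(a-z)-DX(x)(a-z)}\nu\de\sigma_\eps .
\end{equation}
\end{prop}

\begin{proof}
The integral formulas for $g'$ and $g''$ follow from (\ref{transport}) with $f=1$. Differentiating (\ref{div}) and using (\ref{transport}) with $f=\dv X$ gives (\ref{key}) for $z=0$. The field $(\dv X)z-DX\,z$ has zero divergence, so by (\ref{div}) the right-hand side of (\ref{key}) does not depend on $z$.

Apply (\ref{div}) with $\eps=0$ to the fields $X(y)=f(y)y$. This shows that the $b$-marginal of $\ps b\nu\sigma_0$ is $\ps b{\nu_B(b)}\Hd^{n-1}|_{\partial B}$. Hence $b$ is regular $\sigma_0$-almost everywhere, and the $b$-marginal of $\sigma_0$ is $\Hd^{n-1}|_{\partial B}$. Since $\sigma_0\le\sigma_\eps$, the points of $\supp\sigma_0$ satisfy (ii) for all small $\eps>0$. When $b$ is regular, this forces $\ps{a-a'}\nu\ge0$ for all $a'\in A$, that is, $\ps a\nu=h_K(\nu)$. Thus $g'(0)=\int_{\partial B}h_K(\nu_B)\de\Hd^{n-1}=nV(K,B[n-1])$.
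\end{proof}

\noindent{\bf Remark.} The value of $g'(0)$ is known; see Kiderlen and Rataj \cite{KR} or Kampf \cite{K}.

\medskip
Since $g'$ is Lipschitz, $g$ is $\frac1n$-concave on a subinterval of $[0,\eps_0]$ as soon as
\begin{equation}\label{goal}
(n-1)g'^2-ngg''\ge0
\end{equation}
almost everywhere on it. We shall also use the anisotropic surface area
\begin{equation}\label{S}
S(\eps)=\int h_B(\nu)\de\sigma_\eps=ng(\eps)-\eps g'(\eps).
\end{equation}
The next statement plays the role of Minkowski's integral formulas.

\begin{prop}\label{mink}
Let $M\subset B$ be a smooth convex body with $0\in\interior(M)$, and let $N=\|\cdot\|_M$. For $\eps\in T$,
\begin{align}
\int\frac{\ps x\nu}{N(x)^n}\de\sigma_\eps&=n|M|,\label{flux}\\
S'(\eps)&\ge\int\left((n-2)\frac{\ps a\nu}{N(x)}+\frac{\ps{\nabla N(x)}a\ps x\nu}{N(x)^2}\right)\de\sigma_\eps.\label{Sprime}
\end{align}
\end{prop}

\begin{proof}
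We use two fields which are singular at $0$. We make them smooth by modifying them in a small ball centred at $0$, which does not affect their values at $x$, by (\ref{trans}). Let first $X(y)=y/N(y)^n$. Its divergence vanishes outside the small ball, which lies in both $M$ and $\Omega_\eps$. Hence $\int_{\Omega_\eps}\dv X=\int_M\dv X=n|M|$, and (\ref{flux}) follows from (\ref{div}).

Let now $X(y)=y/N(y)$. Since $X(x)\in B$ and $m_\eps\ge0$, we have $S'(\eps)=\int h_B(\nu)\de m_\eps\ge\int\ps{X(x)}\nu\de m_\eps$. Moreover
$$\dv X(x)=\frac{n-1}{N(x)},\qquad DX(x)a=\frac a{N(x)}-\frac{\ps{\nabla N(x)}a}{N(x)^2}\,x,$$
so (\ref{key}) gives (\ref{Sprime}).
\end{proof}

\subsection{Local estimates}

For $p\in\partial B$, let $\omega(p,r)$ be the diameter of the set of all normals of $B$ at points of $\partial B\cap U(p,r)$. Let $\Sigma$ be the set of points of $\partial B$ whose normal cone has dimension at most $2$. By the theorem of Anderson and Klee on singular points \cite[Section 2.2]{S}, one has $\Hd^{n-2}(\partial B\setminus\Sigma)=0$.

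\begin{prop}\label{local}
(i) For $\eps\in T$, $r\ge\eps$ and $p\in\R^n$,
$$\sigma_\eps(\{|b-p|\le r\})\le Cr^{n-1},\qquad m_\eps(\{|b-p|\le r\})\le Cr^{n-2}.$$
(ii) For $\eps>0$, one has $0\le h_K(\nu)-\ps a\nu\le2\,\omega(b,2\eps)$ on $\supp\sigma_\eps$.\\
(iii) There is a finite measure $\kappa$, depending only on $B$ and concentrated on $\Sigma$, such that for all $p\in\partial B$ and $0<r\le1/C$,
$$\omega(p,r)\le Cr^{2-n}\kappa(U(p,Cr)).$$
\end{prop}

\begin{proof}
(i) The total masses are bounded, so we may assume $r\le1$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $U(p,2r)$, supported in $U(p,3r)$, with $|\nabla\chi|\le C/r$. The field $X(y)=\chi(y)y$ satisfies $|DX|\le C/r$ on $2B_2^n$. In view of (\ref{trans}), the first bound follows from (\ref{div}). The second follows from (\ref{key}) and the first bound with radius $4r$.

(ii) Let $a'\in A$ and $y=b+\eps(a-a')$, and let $b'$ be the point of $B$ nearest to $y$. Then $|b'-b|\le|y-b|\le2\eps$. As $y\notin\interior(B)$, we have $b'\in\partial B$ and $y-b'\in\R_+\nu'$ for some normal $\nu'$ at $b'$. Thus
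$$\eps\ps{a-a'}{\nu'}=\ps{y-b'}{\nu'}+\ps{b'-b}{\nu'}\ge0,$$
and so $\ps{a'-a}\nu\le2|\nu-\nu'|\le2\,\omega(b,2\eps)$.

(iii) Cover $\partial B$ by finitely many relatively open pieces, each of which is, in suitable orthonormal coordinates, the graph of a Lipschitz convex function $f$ on an open ball of $\R^{n-1}$. We choose them so that the graphs over the concentric balls of half radius still cover $\partial B$. Let $\kappa$ be the sum of the positive measures $\Delta f$, lifted to the graphs. Since $f$ is Lipschitz, $\Delta f$ gives mass at most $Cs^{n-2}$ to any ball of radius $s$ in its domain. So $\kappa$ is finite and vanishes on $\Hd^{n-2}$-null sets, in particular on $\partial B\setminus\Sigma$.

Let $p=(y_0,f(y_0))$ lie over one of the smaller balls. Let $\tilde f\ge0$ be the difference between $f$ and a supporting affine function at $y_0$, and let $\mu(s)$ be the mean of $\tilde f$ on the sphere $\{|y-y_0|=s\}$. The function $\mu$ is convex and $\mu(0)=0$. By Green's formula (after mollification),
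$$\mu(s)\le s\mu'_-(s)\le Cs^{3-n}\Delta f(\{|y-y_0|\le s\}).$$
Being non-negative and subharmonic, $\tilde f$ is at most $C\mu(3r)$ on $\{|y-y_0|\le2r\}$. By convexity, its subgradients on $\{|y-y_0|\le r\}$ have norm at most $C\mu(3r)/r$. The normal is a Lipschitz function of the subgradient, so the claim follows.
\end{proof}

Near a point of $\Sigma$, the body $B$ looks like a wedge or a half-space. We need this in the following form.

\begin{prop}\label{wedge}
For every $q\in\Sigma$ there exist an orthogonal projection $\Pi_q$ of rank $2$ and a vector $z_q$ with $|z_q|\le C$ for which the following holds. Given $\delta>0$, there is $\eps(q,\delta)>0$ such that, if $0<\eps\le\eps(q,\delta)$, $(a,b,\nu)\in\supp\sigma_\eps$ and $|b-q|\le\eps/\delta$, then
\begin{gather}
|\nu-\Pi_q\nu|\le\delta,\qquad|\ps{\Pi_q(b-q)}\nu|\le\delta\eps,\label{w1}\\
|\ps{a-z_q}\nu|\le\delta\quad\text{whenever}\quad|\Pi_q(b-q)|\ge3\eps/c_0.\label{w2}
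\end{gather}
\end{prop}

\begin{proof}
The normal cone at $q$ is generated by two unit vectors $u_1,u_2$, possibly equal, and $|u_1+u_2|\ge\ps q{u_1+u_2}\ge2c_0$. Let $\Pi_q$ be the projection onto a plane containing $u_1$ and $u_2$. Let $z_q$ be the vector in their span with $\ps{z_q}{u_i}=h_K(u_i)$ for $i=1,2$. The vectors $u_1+u_2$ and $u_1-u_2$ are orthogonal and $h_K$ is $1$-Lipschitz, so $|z_q|\le1+1/c_0$.

Suppose that, for some $\delta$, the conclusion fails for triples $(a_j,b_j,\nu_j)$ and numbers $\eps_j\to0$. Passing to a subsequence, we may assume that $(a_j,(b_j-q)/\eps_j,\nu_j)\to(a,y,\nu)$. As $\eps$ decreases to $0$, the bodies $(B-q)/\eps$ increase, lie in the cone
$$W=\{\ps\cdot{u_1}\le0\}\cap\{\ps\cdot{u_2}\le0\},$$
and their interiors exhaust $\interior(W)$. Therefore $y\in\partial W$, the vector $\nu$ is a normal of $W$ at $y$, and $y+a-a'\notin\interior(W)$ for all $a'\in A$. In particular $\Pi_q\nu=\nu$ and $\ps y\nu=0$, so (\ref{w1}) holds for large $j$. Hence (\ref{w2}) fails, which gives $|\Pi_qy|\ge3/c_0$ and $|\ps{a-z_q}\nu|\ge\delta$.

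Say $\ps y{u_1}=0$. If $u_1\ne u_2$, the dihedral angle $\alpha$ of $W$ satisfies $\sin(\alpha/2)=|u_1+u_2|/2\ge c_0$, so the distance from $y$ to the other face is at least $c_0|\Pi_qy|\ge3$. In both cases, $W$ coincides with $\{\ps\cdot{u_1}\le0\}$ in the open ball of radius $3$ around $y$. It follows that $\nu=u_1$ and that $\ps{a-a'}{u_1}\ge0$ for all $a'\in A$. Thus $\ps a\nu=h_K(u_1)=\ps{z_q}\nu$, a contradiction.
\end{proof}

\section{The $\frac1n$-concavity of the parallel volume for large $t$}

Minkowski's quadratic inequality states that
\begin{equation}\label{quad}
V(K,B[n-1])^2\ge|B|\,V(K[2],B[n-2]).
\end{equation}
We prove the first part of Theorem~\ref{main} by separate arguments, according to whether (\ref{quad}) is strict or not.

\subsection{When Minkowski's inequality is strict}

\begin{theo}\label{strict}
One has
$$\limsup_{\eps\to0,\ \eps\in T}g''(\eps)\le n(n-1)V(K[2],B[n-2]).$$
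Consequently, if (\ref{quad}) is strict, then $g$ is $\frac1n$-concave in a neighbourhood of $0$.
\end{theo}

\begin{proof}
The main point is that $g''$ varies slowly. We claim that, for every large $L$ and all sufficiently small $r$ (depending on $L$),
\begin{equation}\label{slow}
|g''(\eps)-g''(\eps')|\le CL^{-1/2}\qquad\text{for all }\eps,\eps'\in T\cap I,\quad\text{where } I=[r/L^2,r/L].
\end{equation}
Fix $L$, and set $\eta=L^{-1/2}$ and $\delta=L^{-4}$. The constants below do not depend on $L$ or $r$.

\medskip\noindent\textit{Step 1: decomposition of the boundary.}
Let $\Lambda$ be a maximal $r$-separated subset of $\partial B$. Choose smooth functions $0\le\chi_p\le1$, $p\in\Lambda$, supported in $U(p,3r)$, with $|D^k\chi_p|\le Cr^{-k}$ for $k=1,2$ and $\sum_p\chi_p=1$ on $\partial B+rB_2^n$. Put $\omega_p=\omega(p,5r)$. By Proposition~\ref{local}(iii), there is a constant $C_1$ such that $\omega_p\le Cr^{2-n}\kappa(U(p,C_1r))$. These balls have bounded overlap, so
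\begin{equation}\label{sum}
\sum_{p\in\Lambda}\omega_p\le Cr^{2-n}.
\end{equation}
Call $p$ \textit{flat} if $\omega_p\le\eta$. Call a non-flat $p$ \textit{good} if $U(p,C_1r)$ contains a point $q\in\Sigma$ with $\eps(q,\delta)\ge r$, and \textit{bad} otherwise. By (\ref{sum}), there are at most $Cr^{2-n}/\eta$ good points.

Let $E_r$ be the union of the balls $U(p,C_1r)$ over the bad points. A point $q\in\Sigma$ lies outside $E_r$ as soon as $r\le\eps(q,\delta)$, so $\kappa(E_r)\to0$ as $r\to0$, by dominated convergence. The number of bad points is at most $Cr^{2-n}\kappa(E_r)/\eta$, which is $o(r^{2-n})$.

If $p$ is good, fix $q$ as above and put $Y_p=z_q$. Otherwise, fix a normal $\nu_p$ at $p$ and put $Y_p=h_K(\nu_p)\nu_p$. With $Y=\sum_p\chi_pY_p$, we have for $\eps\in T\cap I$
$$g''(\eps)=\int\ps{Y(x)}\nu\de m_\eps+\sum_{p\in\Lambda}G_p(\eps),\qquad G_p(\eps)=\int\chi_p(x)\ps{a-Y_p}\nu\de m_\eps.$$
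We bound the oscillation of each term on $T\cap I$.

\medskip\noindent\textit{Step 2: the term containing $Y$.}
By (\ref{key}), this term equals
$$H(\eps)=\int\ps{\dv Y(x)\,a-DY(x)a}\nu\de\sigma_\eps .$$
If $|p-p'|\le5r$, then $|Y_p-Y_{p'}|\le C(\omega_p+\omega_{p'})/\eta$. Indeed, the left-hand side is at most $2\omega_p$ when both points are flat, and it is always at most $C$. For $b\in\partial B\cap U(p,r)$, we can write $Y=Y_p+\sum_{p'}\chi_{p'}(Y_{p'}-Y_p)$ near $x$, whence
$$|D^2Y(x)|\le\frac C{\eta r^2}\sum_{|p'-p|\le5r}\omega_{p'}.$$
Proposition~\ref{local}(i) and (\ref{sum}) give $\int|D^2Y(x)|\de\sigma_\eps\le C/(\eta r)$. Since $|DY|\le C/r$,
$$|H'(\eps)|\le C\int|DY(x)|\de m_\eps+C\int|D^2Y(x)|\de\sigma_\eps\le\frac C{\eta r}.$$
The function $H$ is Lipschitz, so its oscillation on $I$ is at most $C/(\eta L)$.

\medskip\noindent\textit{Step 3: flat points and bad points.}
Let $p$ be flat, and let $(a,b,\nu)\in\supp\sigma_\eps$ with $\chi_p(x)\ne0$. Then $U(b,2\eps)\subset U(p,5r)$, so $|\nu-\nu_p|\le\eta$ and $\omega(b,2\eps)\le\eta$. Proposition~\ref{local}(ii) yields $|\ps{a-Y_p}\nu|\le4\eta$. Hence the sum of the $|G_p|$ over the flat points is at most $4\eta\,m_\eps(Z)\le C\eta$.

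For every $p$ we have $|G_p|\le Cr^{n-2}$, by Proposition~\ref{local}(i). So the sum over the bad points tends to $0$ with $r$, uniformly on $T\cap I$.

\medskip\noindent\textit{Step 4: good points.}
Let $p$ be good, with associated point $q$. Write $\chi=\chi_p$, $\Pi=\Pi_q$, $w=a-z_q$, $\psi=\ps w\nu$ and
$$F_p(\eps)=\int\chi(x)\psi\de\sigma_\eps .$$
All integrals in this step are over $\{|b-p|\le4r\}$. There $|b-q|\le(4+C_1)L^2\eps\le\eps/\delta$, because $L$ is large, so Proposition~\ref{wedge} applies.

Fix $\eps\in T\cap I$ and let $\xi(y)=\Pi(y-q-\eps z_q)/\eps$, so that $\xi(x)=\Pi(b-q)/\eps+\Pi w$. By (\ref{w1}), both $\ps{\Pi w}\nu$ and $\ps{\xi(x)}\nu$ are equal to $\psi+O(\delta)$. For the field $X=\chi\xi$, we therefore have at the point $x$
\begin{align*}
\ps{(\dv X)w-DX\,w}\nu&=\Big(\frac{2\chi}\eps+\ps{\nabla\chi}\xi\Big)\psi-\frac\chi\eps\ps{\Pi w}\nu-\ps{\nabla\chi}w\ps\xi\nu\\
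&=\frac{\chi\psi}\eps+\ps{\nabla\chi}{\xi-w}\psi+O(\delta/\eps).
\end{align*}
Identity (\ref{key}) with $z=z_q$ and Proposition~\ref{local}(i) now give
\begin{equation}\label{Gp}
G_p(\eps)=\frac{F_p(\eps)}\eps+\int\ps{\nabla\chi(x)}{\xi(x)-w}\psi\de\sigma_\eps+O(\delta r^{n-1}/\eps).
\end{equation}
The tube $\{|b-p|\le4r,\ |\Pi(b-q)|\le3\eps/c_0\}$ is covered by $C(r/\eps)^{n-2}$ balls of radius $\eps$, so its $\sigma_\eps$-measure is at most $C\eps r^{n-2}$. On the tube, $|\xi(x)|$ and $|\psi|$ are bounded by $C$. Outside it, $|\xi(x)|\le Cr/\eps$, and $|\psi|\le\delta$ by (\ref{w2}). Since $\delta\le\eps^2/r^2$ on $I$,
$$\int_{\{|b-p|\le4r\}}(1+|\xi(x)|)|\psi|\de\sigma_\eps\le C\eps r^{n-2}+C\delta r^n/\eps\le C\eps r^{n-2}.$$
We insert this in (\ref{Gp}) and in the formula $F_p'=G_p+\int\ps{\nabla\chi(x)}a\psi\de\sigma_\eps$, and obtain
$$G_p=F_p/\eps+O(\eps r^{n-3}),\qquad F_p'=F_p/\eps+O(\eps r^{n-3}).$$
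The second relation says that $(F_p/\eps)'=O(r^{n-3})$. By the first one, the oscillation of $G_p$ on $T\cap I$ is then at most $Cr^{n-2}/L$. So the good points contribute at most $C/(\eta L)$ in total.

\medskip\noindent\textit{Step 5: conclusion.}
The oscillation of $g''$ on $T\cap I$ is at most $C\eta+C/(\eta L)+o(1)$ as $r\to0$, which proves (\ref{slow}). Apply it with $r=L\eps$, for small $\eps\in T$. Since $|g''|\le C$ almost everywhere on $[0,\eps/L]$,
$$g''(\eps)-CL^{-1/2}\le\frac2{\eps^2}\int_0^\eps(\eps-s)g''(s)\de s=\frac2{\eps^2}\big(g(\eps)-|B|-n\eps V(K,B[n-1])\big).$$
As $g(\eps)\le|\eps K+B|$, the right-hand side is at most $n(n-1)V(K[2],B[n-2])+O(\eps)$. We let $\eps\to0$, then $L\to\infty$, and get the first assertion. If (\ref{quad}) is strict, this bound and the continuity of $g$ and $g'$ at $0$ give (\ref{goal}) for all small $\eps\in T$.
\end{proof}

\noindent{\bf Remark.} The inequality of Theorem~\ref{strict} may be strict. For $B=[0,1]^2$ and $A=\{(0,0),(1,1)\}$, one has $g(\eps)=1+2\eps-\eps^2$ on $[0,1]$, whereas $|\eps K+B|=1+2\eps$.

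\subsection{When Minkowski's inequality is an equality}

Equality holds in (\ref{quad}), for example, when $B$ is a polytope in $\R^3$ and $A\subset B$ meets all its edges. The following theorem will cover all equality cases.

\begin{theo}\label{equal}
If $A\subset B$ and $V(K,B[n-1])=|B|$, then $g$ is $\frac1n$-concave in a neighbourhood of $0$.
\end{theo}

\begin{proof}
If $K=B$, we use, as in \cite{FM}, Schneider's result \cite{S75} that $A+tK=(1+t)K$ for $t\ge n$. It shows that $g^{1/n}$ is affine on $[0,1/n]$. So assume that $|K|<|B|$. Put $\la=1+\eps$ and
$$\Phi(\eps)=\int\ps{b-a}\nu\de\sigma_\eps=ng-\la g',\qquad\Psi(\eps)=\frac1\eps\int_0^\eps\Phi,\qquad R(\eps)=\la^n|B|-g.$$
Since $A\subset B$, the integrand $\ps{b-a}\nu$ is non-negative. Hence $\Phi$ is non-negative, non-decreasing and $C$-Lipschitz, and $\Phi(0)=0$ by hypothesis. In particular $0\le\Psi\le\Phi\le C\eps$. From $\la g'=ng-\Phi$ and $\la g''=(n-1)g'-\Phi'$ we get
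$$\la\big((n-1)g'^2-ngg''\big)=ng\Phi'-(n-1)g'\Phi .$$
As $g'\le ng$, it is enough to prove that
\begin{equation}\label{growth}
\Phi'(\eps)\ge n\Phi(\eps)\qquad\text{for all small }\eps\in T.
\end{equation}

We first bound $\Phi$ from below. We have $(R/\la^n)'=\Phi/\la^{n+1}$ and $R(0)=0$, so
\begin{equation}\label{R}
R\le\la^n\eps\Psi .
\end{equation}
By the monotonicity of mixed volumes, $R\ge\la^n|B|-|\eps K+B|\ge(|B|-|K|)\eps^n$. Therefore
\begin{equation}\label{lower}
\Phi(\eps)\ge2^{-n}(|B|-|K|)\,\eps^{n-1}.
\end{equation}

Next we derive a differential inequality. Let $\eps\in T$, and define $v$ on $Z$ by $\|x\|_B=\la/(1+v)$. Since $1-\eps/c_0\le\|x\|_B\le\la$, we have $0\le v\le C\eps$. In Proposition~\ref{mink}, the convexity of $N$ gives $\eps\ps{\nabla N(x)}a\ge N(x)-N(b)$. We use this in (\ref{Sprime}), and we let $M$ tend to $B$ in (\ref{flux}) and (\ref{Sprime}). Taking into account that $\la\ps a\nu=\ps x\nu-\ps{b-a}\nu$, we find
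\begin{gather*}
\int(1+v)^n\ps x\nu\de\sigma_\eps=n\la^n|B|,\\
\la^2S'\ge\int(1+v)\Big((n-1)\ps x\nu-(n-2)\ps{b-a}\nu-\frac v\eps\ps x\nu\Big)\de\sigma_\eps .
\end{gather*}
The first relation, (\ref{vol}) and Bernoulli's inequality show that $\int v\ps x\nu\de\sigma_\eps\le R$. The second one and (\ref{R}) then give
$$\la^2S'\ge n(n-1)g-(1+C\eps)\big((n-2)\Phi+\Psi\big).$$
On the other hand, (\ref{S}) gives $\la S=ng+\eps\Phi$ and $S=\Phi+g'$, whence
$$\la^2S'=\la\big((n-1)g'+\eps\Phi'\big)=n(n-1)g-(n-1)\Phi+\la\eps\Phi'.$$
Comparing the last two displays, and setting $E=\Phi-\Psi=\eps\Psi'\in[0,\Phi]$, we obtain
\begin{equation}\label{ode}
\eps\Phi'\ge E-C\eps\Phi\qquad\text{on }T.
\end{equation}
Since $E'=\Phi'-E/\eps$, this also reads $E'\ge-C\Phi$.

Suppose now that $\Phi'(\eps)<n\Phi(\eps)$ at some $\eps\in T$. Then $E(\eps)\le C\eps\Phi(\eps)$ by (\ref{ode}). The function $E$ is locally Lipschitz on $(0,\eps_0]$ and $\Phi$ is non-decreasing, so integrating $E'\ge-C\Phi$ gives $E(s)\le C\eps\Phi(\eps)$ for all $s\in(0,\eps]$. Hence
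$$\Phi(\eps)=E(\eps)+\Psi(\eps^n)+\int_{\eps^n}^\eps\frac{E(s)}s\de s\le C\eps^n+C\eps\Big(1+\log\frac1\eps\Big)\Phi(\eps).$$
For small $\eps$ this contradicts (\ref{lower}), and (\ref{growth}) is proved.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{main}]
By Theorem~\ref{strict}, we may assume that equality holds in (\ref{quad}). We use the description of the equality cases, due to Bol \cite{Bol}, in the form given by Shenfeld and van Handel \cite[Theorem 2.2]{SvH}, where $K$ may have empty interior. It states that, for $n\ge3$, there are $\alpha\ge0$ and $z\in\R^n$ such that $h_K=h_{\alpha B+z}$ at every $1$-extreme normal vector of $B$. These are the non-zero vectors which are not sums of three linearly independent normal vectors at one boundary point; they include the normals at regular points. For $n=2$, equality in (\ref{quad}) means that $K$ is a point or is homothetic to $B$, so the same conclusion holds.

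The body $B$ is the intersection of its supporting half-spaces at regular points, and these points have full measure in $\partial B$. Hence $K\subset\alpha B+z$ and $V(K,B[n-1])=\alpha|B|$. If $\alpha=0$, then $A$ is a point and $g$ is constant. If $\alpha>0$, we apply Theorem~\ref{equal} to $(A-z)/\alpha$, which only rescales the variable $\eps$.
\end{proof}

\subsection{For the Euclidean ball}

We now prove part 2 of Theorem~\ref{main}, independently of the two previous subsections. We combine (\ref{Sprime}) with the Poincar\'e inequality on the sphere for functions without spherical harmonics of degree $0$ and $1$. The idea of removing the harmonics of degree $1$ by a choice of origin is the one used by Fuglede \cite{F} for nearly spherical domains.

\begin{theo}\label{ball}
For every non-empty compact set $A\subset\R^n$, the function $V_A$ is $\frac1n$-concave on $[3n\,\diam(A),+\infty)$.
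\end{theo}

\begin{proof}
The statement is clear if $A$ is a point. If finite subsets $A_j$ tend to $A$ in the Hausdorff distance, then $V_{A_j}\to V_A$ pointwise on $(0,+\infty)$. So we may assume that $A$ is finite, that $\diam(A)=1$ and that $0\in K$. Then (\ref{norm}) holds with $B=B_2^n$ and $c_0=1$, and we take for $\sigma_\eps$ the measures (\ref{explicit}). A translation of $A$ changes neither $g$ nor $T$. We fix $\eps\in T$ with $\eps\le\frac1{3n}$ and prove (\ref{goal}).

\medskip\noindent\textit{Step 1: choice of the origin.}
For $z\in K$, the set $\eps(A-z)+B_2^n$ is star-shaped, with Lipschitz radial function
$$\rho_z(u)=\max_{a\in A-z}\Big(\eps\ps au+\sqrt{1-\eps^2|a|^2+\eps^2\ps au^2}\Big),\qquad u\in\mathbb S^{n-1}.$$
Let $\beta(z)=\int_{\mathbb S^{n-1}}\rho_z(u)u\de u$. By Brouwer's theorem, some $z\in K$ is the point of $K$ nearest to $z+\beta(z)$. We translate $A$ so that $z=0$, and write $\rho=\rho_0$ and $\beta=\beta(0)$. Then $\ps a\beta\le0$ for all $a\in A$.

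Suppose that $\beta\ne0$, and let $u^*$ be the reflection of $u$ in $\beta^\perp$. If $\ps u\beta>0$, then $\ps a{u^*}\ge\ps au$ for all $a\in A$. Each term in the maximum is increasing in $\ps au$, so $\rho(u^*)\ge\rho(u)$. This gives $|\beta|^2=\int\rho(u)\ps u\beta\de u\le0$, a contradiction. Thus $\beta=0$. The eigenvalue of the spherical Laplacian on harmonics of degree $2$ is $2n$, so, with $\bar\rho$ the mean of $\rho$ and norms taken in $L^2(\mathbb S^{n-1})$,
\begin{equation}\label{poincare}
\|\rho-\bar\rho\|\le\frac1{\sqrt{2n}}\|\nabla\rho\|.
\end{equation}

\medskip\noindent\textit{Step 2: reduction to an integral on the sphere.}
By (\ref{S}),
$$\eps^2\big((n-1)g'^2-ngg''\big)=n(n-1)g\,Q,\qquad\text{where}\quad Q=\frac{\eps S'}{n-1}-S+\frac{S^2}{ng}.$$
Here $b=\nu$, and the image of $\sigma_\eps$ under $x$ is the surface measure of $\partial\Omega_\eps$. Write $x=\rho(u)u$, let $\theta$ be the angle between $x$ and $\nu$, and put $c=\cos\theta$ and $h=\ps x\nu=\rho c$. Then
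$$\de\sigma_\eps=\frac{\rho^{n-1}}c\de u,\qquad|\nabla\rho|=\rho\tan\theta,\qquad\eps\ps a\nu=h-1,\qquad\eps\ps au=\rho-c.$$
Inequality (\ref{Sprime}) with $M=B_2^n$ becomes
$$\eps S'\ge\int\Big((n-1)\Big(c-\frac1\rho\Big)+\frac{1-c^2}\rho\Big)\de\sigma_\eps .$$
With $k=1/\bar\rho$, we also have $S^2/(ng)\ge2kS-k^2ng=\int(2k-k^2h)\de\sigma_\eps$. Consequently
\begin{align}
Q&\ge\int\Big((1-c)(1-h)+\frac{c(1-c^2)}{n-1}-(1-kh)^2\Big)\frac{\de\sigma_\eps}h\notag\\
&=\int_{\mathbb S^{n-1}}\left[\Big(\frac c{n-1}-\frac{h-1}{1+c}\Big)\tan^2\theta-\Big(\frac1c-\frac\rho{\bar\rho}\Big)^2\right]\rho^{n-2}\de u.\label{Q}
\end{align}

\medskip\noindent\textit{Step 3: estimates.}
Put $c_*=\sqrt{1-\eps^2}$ and $\gamma=(1+\eps)/c_*$. Since $\nu=x-\eps a$, we have $\sin\theta\le\eps$, $c\ge c_*$ and $h-1\le\eps$. Since $0\in K$, for each $u$ there is $a\in A$ with $\ps au\ge0$, so $c_*\le\rho\le1+\eps=\gamma c_*$. As $\eps\le\frac1{3n}\le\frac16$,
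$$\frac\eps{1+c}\le\frac{0.17}n,\qquad\gamma^n\le\exp\Big(\frac{n\eps}{1-\eps^2}\Big)\le\exp\Big(\frac{12}{35}\Big)<1.42 .$$
Using $\frac1c-1=\frac{\sin\theta}{1+c}\tan\theta$ and (\ref{poincare}), we get
$$\Big\|\frac1c-\frac\rho{\bar\rho}\Big\|\le\Big\|\frac1c-1\Big\|+\frac{\|\rho-\bar\rho\|}{\bar\rho}\le\gamma\Big(\frac{0.17}n+\frac1{\sqrt{2n}}\Big)\|\tan\theta\| .$$
Moreover $c_*\ge1-n^{-2}$, so
$$n\Big(\frac c{n-1}-\frac{h-1}{1+c}\Big)\ge0.83+\frac1n .$$
Inserting these bounds in (\ref{Q}) gives
$$nQ\ge c_*^{n-2}\,\|\tan\theta\|^2\left[0.83+\frac1n-0.71\Big(1+0.17\sqrt{2/n}\Big)^2\right].$$
By the inequality $(1+s)^2\le1.1+11s^2$, the subtracted term is at most $0.79+0.5/n$. Hence $Q\ge0$.
\end{proof}

A ball with a very short spike shows that the linear dependence on $n$ is necessary. This is part 3 of Theorem~\ref{main}.

\begin{prop}\label{spike}
Let $n\ge4$ and $0<\tau<\frac{n-3}8$, and let $A_\eta=B_2^n\cup[0,(1+\eta)e_1]$, where $e_1$ is the first basis vector. For all small $\eta>0$, the function $V_{A_\eta}$ is not $\frac1n$-concave on $[\tau\,\diam(A_\eta),+\infty)$.
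\end{prop}

\begin{proof}
Fix $t>0$. As soon as $(1+\eta)^2+t^2\le(1+t)^2$, the set $A_\eta+tB_2^n$ is the disjoint union of $(1+t)B_2^n$ and
$$\Big\{(s,y)\in\R\times tB_2^{n-1}\,;\ \sqrt{(1+t)^2-|y|^2}<s\le1+\eta+\sqrt{t^2-|y|^2}\Big\}.$$
The difference between the two bounds on $s$ decreases with $|y|$ and equals $\eta-\frac{|y|^2}{2t(1+t)}+o(|y|^2)$. So, as $\eta\to0$, the volume of this set is equivalent to $c_n\eta^{\frac{n+1}2}(t(1+t))^{\frac{n-1}2}$, where $c_n>0$ depends only on $n$. It follows that, for some $c_n'>0$ and every $t>0$,
$$\lim_{\eta\to0}\ \eta^{-\frac{n+1}2}\Big(V_{A_\eta}(t)^{\frac1n}-|B_2^n|^{\frac1n}(1+t)\Big)=c_n'\Big(\frac t{1+t}\Big)^{\frac{n-1}2}.$$
The second derivative of the limit has the sign of $n-3-4t$. Thus the limit violates the concavity inequality at any three distinct points of $(2\tau,\frac{n-3}4)$. Fix three such points. For small $\eta$, the function $V_{A_\eta}^{1/n}$ violates it at the same points, and these points exceed $\tau(2+\eta)=\tau\,\diam(A_\eta)$.
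\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Since $|A+tB|=|\overline A+tB|$ for $t>0$, parts 1 and 2 of Theorem~\ref{main} extend to bounded measurable sets, which is the setting of \cite{CC}.
\item The best constant in Theorem~\ref{ball} lies between $\frac{n-3}8$ and $3n$; we do not determine its exact value. For a general body $B$, our proof gives no explicit $t_0$, because Proposition~\ref{wedge} relies on compactness.
\end{enumerate}

\section{Consequences for the analogy with Information theory}

Dembo, Cover and Thomas \cite{DCT} suggested $|\partial A|/|A|$ as a geometric counterpart of the Fisher information, where $|\partial A|$ is the outer Minkowski surface area. The Blachman-Stam inequality then corresponds to the superadditivity of $|A|/|\partial A|$ under Minkowski addition, which is false in general. It is observed in \cite{FM} that the $\frac1n$-concavity of $V_A$ governs both the case where one summand is a ball and the monotonicity of the isoperimetric ratio. By Theorem~\ref{ball}, both properties hold for every compact set after an explicit amount of thickening.

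\begin{prop}
Let $A\subset\R^n$ be compact and non-empty, and write $A_t=A+tB_2^n$. If $3n\,\diam(A)<s\le t$, then
$$\frac{|\partial A_t|}{|A_t|^{1-\frac1n}}\le\frac{|\partial A_s|}{|A_s|^{1-\frac1n}}\qquad\text{and}\qquad\frac{|A_t|}{|\partial A_t|}\ge\frac{|A_s|}{|\partial A_s|}+\frac{t-s}n .$$
\end{prop}

\begin{proof}
On this range, $f=V_A^{1/n}$ is differentiable by Proposition~\ref{deriv}, concave and unbounded above. So $f'$ is positive and non-increasing. The first inequality is $f'(t)\le f'(s)$. For the second, note that $f(t)/f'(t)=n|A_t|/|\partial A_t|$. Concavity gives $f(t)\ge f(s)+(t-s)f'(t)$, and therefore $f(t)/f'(t)\ge f(s)/f'(s)+t-s$.
\end{proof}

\end{document}
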